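\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\wh}{\widehat}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Split BN-pairs of rank two\\ in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
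\maketitle

\begin{abstract}
A BN-pair is split if $B\cap N$ has a normal complement $U$ in $B$.
If $U$ is nilpotent, then an irreducible spherical split BN-pair of rank
two comes from a Moufang polygon, and its Weyl group has order
$6$, $8$, $12$ or $16$. We show that this fails for every dihedral Weyl
group when nilpotency is dropped, and that counterexamples occur in very
familiar groups: Let $G$ be a countable torsion-free acylindrically
hyperbolic group and let $n\ge3$. Then $G$ acts faithfully and strongly
transitively on a thick generalized $n$-gon which is not Moufang, and the
resulting BN-pair is split with $U$ a free group.
\end{abstract}

\section{Introduction}

A generalized $n$-gon, $n\ge 3$, is a bipartite graph of diameter $n$ and
girth $2n$. It is thick if all vertices have degree at least $3$. Its
cycles of length $2n$ are called apartments. A type preserving action of
a group $G$ is strongly transitive if it is transitive on the pairs
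$(\Si,c)$, where $\Si$ is an apartment and $c$ is an edge of $\Si$. For a
thick polygon, the stabilizers $B$ of $c$ and $N$ of $\Si$ then form a
BN-pair. Its Weyl group $N/T$, where $T=B\cap N$, is dihedral of order
$2n$. The standard example is $G=\operatorname{SL}_3(k)$ acting on the
incidence graph of the projective plane over a field $k$. Here $B$
consists of the upper triangular matrices and $T$ of the diagonal ones.

In this example the unitriangular matrices form a normal complement to $T$
in $B$. We call a BN-pair {\em split} if it has the following property.

\smallskip\noindent
(S) Splitting: there is a normal subgroup $U$ of $B$ with $B=U\rtimes T$.

\smallskip\noindent
Equivalently, some normal subgroup of $B$ acts simply transitively on the
apartments through $c$. In the literature, nilpotency of $U$ is usually
a part of the definition. We do not include it.

With nilpotency the situation is completely understood. This is due to
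Fong and Seitz \cite{FS} for finite groups, and to Tent and Van Maldeghem
\cite{TVM}, \cite{Te2} in general: {\em if $B=UT$ for a nilpotent normal
subgroup $U$ of $B$, then the polygon is Moufang.} By the theorems of Tits
and Weiss \cite{TW} it follows that $n\in\{3,4,6,8\}$ and that the polygon
is of algebraic origin. If no splitting is required, then BN-pairs exist
for every $n$. They were obtained by free constructions and by model
theoretic amalgamation, see \cite{Ti}, \cite{Te1}, \cite{GT}.

The question we study is whether the splitting alone forces the Moufang
property, or at least restricts $n$. To our knowledge this has been open.
The simplest way to satisfy (S) would be $T=1$. For odd $n$, however,
Grundh\"ofer and Van Maldeghem \cite{GVM} showed that this happens only
for the Fano plane. Our main result answers the question in the negative
for every $n$.

\begin{thm}\label{thm:main}
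Let $G$ be a countable torsion-free acylindrically hyperbolic group, and
let $n\ge3$. Then $G$ acts faithfully and strongly transitively on a thick
generalized $n$-gon which is not Moufang, in such a way that the
associated BN-pair has property (S). Moreover, $N$ is free of rank two,
and $B$ and $U$ are free.
\end{thm}

The theorem applies to countable non-abelian free groups, to fundamental
groups of closed negatively curved manifolds, and to all torsion-free
non-elementary hyperbolic groups. For instance, the free group of rank two
acts transitively on the ordered triangles of a non-Desarguesian
projective plane, with a split flag stabilizer.

\begin{rem}
Free groups are residually nilpotent. Hence nilpotency in the theorem of
Tent and Van Maldeghem cannot be relaxed to residual nilpotency, even for
finitely presented linear groups. Nor can it be replaced by commutativity
of $T$, see Example~\ref{exa:abelian}. We do not know whether solvability
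of $U$ suffices, and our method does not cover groups with torsion.
\end{rem}

The polygon is the direct limit of a sequence of $G$-graphs of girth $2n$,
which is built with two operations. The first one joins two distant
vertices by a path, as in the free completion of \cite{Ti}. The second one
makes a given apartment equivalent to a fixed apartment $\Si$. To this end
we first adjoin a free letter $t$ to $G$, in the spirit of the
construction of sharply 2-transitive groups by Rips, Segev and Tent
\cite{RST}. The resulting graph is a tree of copies of the old one, and
for this reason a retraction of the edge stabilizer onto $T$ extends to
it. Then we return to $G$ by substituting a suitable element of $G$ for
$t$. Both operations are described in sect.~\ref{sect:admissible}, and the
limit is studied in sect.~\ref{sect:limit}.

The substitution is prepared in sect.~\ref{sect:thin}. It is a version of
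Baumslag's big powers argument \cite{Ba}, based on the projection axioms
of Bestvina, Bromberg and Fujiwara \cite{BBF}. The idea of obtaining very
transitive actions of an arbitrary acylindrically hyperbolic group by
enlarging small stabilizers step by step is due to Hull and Osin
\cite{HO}, who treated actions on sets.

Section~\ref{sect:polygons} collects what we need about polygons.

\tableofcontents

\section{Generalized polygons and the Moufang property}
\label{sect:polygons}

Throughout the paper $n\ge3$ is fixed.

\subsection{Graphs and apartments}

All graphs are bipartite, with two types of vertices. All maps and group
actions preserve types. Vertices in different components are at distance
$\infty$. In a graph of girth at least $2n$, an {\em apartment} is a cycle
of length $2n$. In such a graph, a path without backtracking of length at
most $n$ is a geodesic. An {\em immersion} is a map of graphs which is
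injective on the set of edges at each vertex. An immersion between graphs
of girth at least $2n$ maps apartments isomorphically onto apartments.

We fix a cycle $\Si$ of length $2n$ and an edge $c$ of $\Si$. The group
$W$ of type preserving automorphisms of $\Si$ is dihedral of order $2n$,
and it acts simply transitively on the edges. For the fact that a strongly
transitive action on a thick building yields a BN-pair we refer to
\cite[Chapter~6]{AB}.

Vertices $z$, $z'$ of a generalized $n$-gon are {\em opposite} if their
distance is $n$. In this case every neighbor of $z$ is at distance $n-2$
from exactly one neighbor of $z'$. The resulting bijection between the
sets of neighbors is the {\em perspectivity} from $z$ to $z'$.

A thick generalized $n$-gon is {\em Moufang} if for every path
$x_0,\dots,x_n$ without backtracking, the automorphisms which fix all
neighbors of $x_1,\dots,x_{n-1}$ act transitively on the neighbors of
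$x_0$ other than $x_1$.

\subsection{A finite obstruction}

We define a finite graph $\Ga$. Take a path $x_1,\dots,x_{n-1}$. Attach
neighbors $z_0,z_2,z_4$ to $x_1$ and neighbors $z_1,z_3,z_5$ to $x_{n-1}$,
and put $z_6=z_0$. Attach a neighbor $y_i$ to $z_i$ for $0\le i\le5$, and
put $y_6=y_0$. Attach a further neighbor $y_i'$ to $z_i$ for $0\le i\le6$,
with $y_6'\ne y_0'$. Finally, for $0\le i\le5$ join $y_i$ to $y_{i+1}$,
and $y_i'$ to $y_{i+1}'$, by new paths of length $n-2$.

\begin{lem}\label{lem:obstruction}
The graph $\Ga$ is bipartite of girth at least $2n$, and it admits no
immersion into a Moufang $n$-gon.
\end{lem}

\begin{proof}
The graph consists of two trees of depth two, rooted at $x_1$ and
$x_{n-1}$, and of thirteen connecting paths of length $n-2$. These paths
end at vertices of even depth. A cycle uses an even number $j\ge2$ of
connecting paths and an even number $e$ of tree edges. Its length is
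$j(n-2)+e$, hence $\Ga$ is bipartite.

Let $j=2$. If the two paths have no common end, then $e\ge4$. Otherwise
their other ends are attached to different vertices $z_i$, and again
$e\ge4$. If $j=4$, then $e\ge2$, because the only cycle made of connecting
paths uses six of them. In these cases, and also for $j\ge6$, the length
is at least $2n$.

Suppose $\Ga$ is immersed in a thick generalized $n$-gon. We keep the
names of the vertices. Then $z_i$ is opposite to $z_{i+1}$, and the
perspectivity between them maps $y_i$ to $y_{i+1}$ and $y_i'$ to
$y_{i+1}'$. Thus the composition $\psi$ of the six perspectivities fixes
$y_0$ and moves $y_0'$. An automorphism which fixes all neighbors of
$x_1,\dots,x_{n-1}$ fixes every $z_i$, so it commutes with $\psi$. Hence
it cannot map $y_0$ to $y_0'$. The Moufang condition fails for the path
$z_0,x_1,\dots,x_{n-1},z_1$.
\end{proof}

\section{Thin sets and generic substitutions}
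\label{sect:thin}

From now on $G$ is a countable torsion-free acylindrically hyperbolic
group. A subgroup $Q$ is {\em malnormal} if $Q\cap xQx^{-1}=1$ for all
$x\notin Q$.

\subsection{Projections}
\label{subsect:projections}

By \cite[Theorem~1.2]{Os}, $G$ is not virtually cyclic and acts on a
geodesic hyperbolic space $X$ with a loxodromic WPD element $f$. The
elements of $G$ which conjugate some nontrivial power of $f$ to a power of
$f$ form a virtually cyclic subgroup $H$, see
\cite[Lemma~6.5, Corollary~6.6]{DGO}. Since $G$ is torsion-free, $H$ is
infinite cyclic and malnormal. We may assume that $H=\gen f$, and we fix
$a\in G\sm H$.

We give each coset $Z=xH$ the metric in which $xf^i$ and $xf^j$ are at
distance $|i-j|$. An orbit map identifies the cosets with uniform
quasi-geodesics in $X$. For cosets $Z\ne Z'$, the nearest point projection
gives a nonempty set $p_Z(Z')\sub Z$, which depends $G$-equivariantly on
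$(Z,Z')$. We use the following result, see
\cite[sect.~2.1 and Theorem~H]{BBF}. {\em There is $\theta_0>0$ such that
for pairwise distinct cosets $Z$, $Z'$, $Z''$
\begin{itemize}
\item[(1)] $\diam p_Z(Z')\le\theta_0$;
\item[(2)] at least one of the sets $p_Z(Z'')\cup p_Z(Z')$ and
$p_{Z'}(Z'')\cup p_{Z'}(Z)$ has diameter at most $\theta_0$;
\item[(3)] given $Z'$, $Z''$, only finitely many $Z$ satisfy
$\diam(p_Z(Z')\cup p_Z(Z''))>\theta_0$.
\end{itemize}}

It is more convenient to project elements of $G$ than cosets.

\begin{lem}\label{lem:distances}
There are $\theta>0$ and symmetric functions $d_Z:G\times G\to[0,\infty)$,
$Z\in G/H$, which satisfy the triangle inequality, the identity
$d_{gZ}(gx,gy)=d_Z(x,y)$, and the following conditions.
\begin{itemize}
\item[(P1)] If $y\in Z$, then $|m|\le d_Z(y,yf^m)\le|m|+\theta$. If
$y\notin Z$, then $d_Z(y,yf^m)\le\theta$.
\item[(P2)] If $y\in Z$, $y'\in Z'\ne Z$ and $x\in G$, then
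$\min\{d_Z(x,y'),d_{Z'}(x,y)\}\le\theta$.
\item[(P3)] Given $x$, $y\in G$, only finitely many $Z$ satisfy
$d_Z(x,y)>\theta$.
\end{itemize}
\end{lem}

\begin{proof}
Put $p_Z(Z)=\emptyset$ and $P_Z(x)=p_Z(xH)\cup p_Z(xaH)$. These sets are
nonempty. By (1), (3) and equivariance, their diameters are bounded by a
constant $\theta_1$. We define
$$d_Z(x,y)=\diam\bigl(P_Z(x)\cup P_Z(y)\bigr),\qquad
\theta=\theta_0+2\theta_1.$$
If $y\in Z$, then $P_Z(yf^m)$ is the translate of $P_Z(y)$ by $m$ along
$Z$. If $y\notin Z$, then both sets contain $p_Z(yH)$. This gives (P1),
and (P3) follows from (P1) and (3).

In (P2), assume that $d_Z(x,y')>\theta$. Choose $Z''\in\{xH,xaH\}$
different from $Z$. Then $p_Z(Z'')\cup p_Z(Z')$ has diameter greater than
$\theta_0$. Hence $Z''\ne Z'$ by (1), and (2) gives $d_{Z'}(x,y)\le\theta$.
\end{proof}

We put $\|x\|=\sup_Zd_Z(1,x)$. This number is finite by (P3), and
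$$\|x^{-1}\|=\|x\|,\qquad \|xy\|\le\|x\|+\|y\|,\qquad \|f^m\|\ge|m|.$$
A subset of $G$ is called {\em thin} if $\|\cdot\|$ is bounded on it.
Finite sets are thin. So are inverses, finite unions and finite products
of thin sets. The group $G$ itself is not thin.

\subsection{Products with large exponents}

\begin{lem}\label{lem:chain}
Let $L\ge0$, $C=2L+3\theta$, and
$$w=x_0f^{m_1}x_1\cdots f^{m_l}x_l,\qquad l\ge1,$$
where $\|x_i\|\le L$ and $|m_i|>2C$ for all $i$, and $x_i\notin H$ for
$0<i<l$. Put $Z_i=x_0f^{m_1}\cdots x_{i-1}H$, $1\le i\le l$. Then
\begin{itemize}
\item[(a)] the cosets $Z_i$ are distinct, $d_{Z_i}(1,w)$ differs from
$|m_i|$ by at most $C$, and $w\ne1$;
\item[(b)] $d_Z(1,w)\le C$ for every other coset $Z$;
\item[(c)] if $h$, $i$, $j$ are distinct, $y\in Z_h$ and $y'\in Z_j$, then
$d_{Z_i}(y,y')\ge|m_i|-2C$ when $i$ lies between $h$ and $j$, and
$d_{Z_i}(y,y')\le2C$ otherwise.
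\end{itemize}
\end{lem}

\begin{proof}
Put $u_i=x_0f^{m_1}\cdots x_{i-1}$, $v_i=u_if^{m_i}$, and $v_0=1$,
$u_{l+1}=w$. Then $u_i,v_i\in Z_i$, and $d_Z(v_i,u_{i+1})\le L$ for every
$Z$. We claim that
\begin{equation}\label{eq:entry}
d_{Z_i}(v_h,u_i)\le L+\theta,\qquad d_{Z_i}(v_i,u_j)\le L+\theta
\qquad\text{for } 0\le h<i<j\le l+1.
\end{equation}
The first inequality is clear for $i=h+1$. If it holds for some $i<l$,
then
$$d_{Z_i}(v_h,u_{i+1})\ge|m_i|-2L-\theta>\theta.$$
We have $Z_{i+1}\ne Z_i$ because $x_i\notin H$. Thus (P2) gives
$d_{Z_{i+1}}(v_h,v_i)\le\theta$, and the inequality holds for $i+1$. The
second inequality is proved in the same way.

By (\ref{eq:entry}) and (P1), $d_{Z_i}(v_h,u_j)$ differs from $|m_i|$ by
at most $C$ whenever $h<i<j$. In particular it exceeds $2\theta$, so
$w\ne1$. If $Z_h=Z_j$ with $h<j$, then $j>h+1$, and (P1) gives
$d_{Z_{h+1}}(v_h,u_j)\le\theta$, a contradiction. This proves (a). Now (c)
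follows from (\ref{eq:entry}) and (P1).

For (b), take the largest $j\in\{0,\dots,l\}$ with $d_Z(1,v_j)\le\theta$.
Then $d_Z(1,u_{j+1})\le L+\theta$, and we are done if $j=l$. Otherwise put
$i=j+1$ and take $z\in Z$. Since $d_Z(1,v_i)>\theta$, (P2) gives
$d_{Z_i}(1,z)\le\theta$. Hence $d_{Z_i}(w,z)>\theta$, and (P2) gives
$d_Z(w,u_i)\le\theta$. Therefore $d_Z(1,w)\le L+2\theta$.
\end{proof}

\subsection{Substitution for a free letter}

Let $\wh G=G*\gen t$. This group acts on the Bass--Serre tree $\cT$ with
vertex set $\wh G/G$ and edge set $\wh G$, where the edge $\ga$ joins
$\ga G$ to $\ga tG$. Edge stabilizers are trivial. Hence a nontrivial
element of $\wh G$ either fixes exactly one vertex, or translates along an
axis.

Every $s\in\wh G$ has a unique normal form
$$s=r_0t^{\ep_1}r_1\cdots t^{\ep_l}r_l,$$
where $r_i\in G$, $\ep_i=\pm1$, and $r_i\ne1$ whenever $0<i<l$ and
$\ep_i=-\ep_{i+1}$. We call the $r_i$ the {\em coefficients} of $s$. For
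$R\sub G$ we denote by $S_R$ the set of elements with all coefficients in
$R$. A subset of $\wh G$ is {\em tame} if it lies in $S_R$ for some thin
$R$. If $1\in R$, then $S_RS_R\sub S_{RR}$. Thus finite unions and finite
products of tame sets are tame.

\begin{pro}\label{pro:substitution}
For every tame set $S\sub\wh G$ there is a homomorphism $\phi:\wh G\to G$,
equal to the identity on $G$, such that
\begin{itemize}
\item[(i)] $\phi$ is injective on $S$;
\item[(ii)] $\phi(S)$ is thin;
\item[(iii)] if $p$, $q$ are nontrivial elements with
$\gen p,\gen q\sub S$, and $u\phi(p)u^{-1}=\phi(q)$ for some $u\in G$,
then $\wh up\wh u^{-1}=q$ for some $\wh u\in\phi^{-1}(u)$.
\end{itemize}
\end{pro}

\begin{proof}
Choose a thin set $R=R^{-1}$ with $1\in R$ and $S\sub S_R$. Choose $L$
such that $\|r\|+2\|a\|\le L$ for all $r\in RR$. Put $C=2L+3\theta$, take
an integer $k\ge10C$, and define
$$\phi(t)=f^k\,a\,f^{4k}\,a\,f^{5k}\,a\,f^{6k}\,a\,f^k.$$

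Let $s\in S_{RR}\sm G$. We substitute this word in the normal form of $s$,
and simplify at every coefficient $r_i=f^e\in H$ with $0<i<l$. Note that
$|e|\le L$. If $\ep_i=\ep_{i+1}$, we combine $r_i$ with the two adjacent
powers of $f$ into $f^{\pm2k+e}$. If $\ep_i=-\ep_{i+1}$, these two powers
cancel, and we regard $a^{\ep_i}r_ia^{-\ep_i}$ as a single factor. This
factor is not in $H$, since $r_i\ne1$ and $H$ is malnormal.

We obtain an expression for $\phi(s)$ as in Lemma~\ref{lem:chain}, in
which each $|m_i|$ is $k$, $4k$, $5k$, $6k$, or within $L$ of $2k$.
Therefore $\phi(s)\ne1$ and $\|\phi(s)\|\le6k+C$. It follows that $\phi$
is injective on $S_R$ and that $\phi(S_R)$ is thin. This proves (i) and
(ii).

For (iii) we use the distinct cosets
$$M_4=f^kaH,\qquad M_5=f^kaf^{4k}aH,\qquad M_6=f^kaf^{4k}af^{5k}aH.$$
We call $\phi(\ga)M_\nu$ the {\em marker of weight} $\nu$ of the edge
$\ga$ of $\cT$. Since $H$ is malnormal, the markers of $\ga$, together
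with their weights, determine $\phi(\ga)$. In the above expression for
$\phi(s)$, the cosets $Z_i$ with $|m_i|>3k$ are exactly the markers of the
edges of the geodesic from $G$ to $sG$. A marker of weight $\nu$ has
$|m_i|=\nu k$. The three markers of an edge are consecutive, with the
weight $5$ in the middle, and these triples appear in the order of the
edges.

Let $p$, $q$, $u$ be as in (iii). The conclusion is not affected if we
conjugate $p$ and $q$ in $\wh G$ and change $u$ accordingly. All powers of
$p$ lie in $S_R$. Hence after a conjugation either $\gen p\sub R$, or
$p=t^{\ep_1}r_1\cdots t^{\ep_l}r_l$ is cyclically reduced with $l\ge1$ and
all $r_i\in R$. The same holds for $q$. If both elements lie in $G$, we
take $\wh u=u$. By symmetry we may now assume that $p\notin G$. Put
$w=\phi(q)=u\phi(p)u^{-1}$.

Let $M$ be a marker of weight $\nu$ of an edge on the axis of $p$, and let
$Z=uM$. By Lemma~\ref{lem:chain}(a), the cosets $w^jZ$, $j\in\Z$, are
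distinct, and for large $j$ the number
$$d_Z(w^{-j}u,w^ju)=d_M(\phi(p)^{-j},\phi(p)^j)$$
is within $C$ of $\nu k$. By (P3) we have
$d_Z(w^ju,w^j)=d_{w^{-j}Z}(u,1)\le\theta$ for large $|j|$. Thus
$$\bigl|d_Z(w^{-j},w^j)-\nu k\bigr|\le C+2\theta$$
for large $j$. This excludes $\gen q\sub R$, so $q$ has an axis as well.
Lemma~\ref{lem:chain}(a),(b), applied to $q^{2j}$, now shows that $Z$ is a
marker of the same weight $\nu$ of an edge on the axis of $q$.

Interchanging $p$ and $q$, we see that $u$ maps the markers along the axis
of $p$ bijectively onto the markers along the axis of $q$, and preserves
weights. By Lemma~\ref{lem:chain}(c) it also preserves betweenness. Hence
it maps the three markers of an edge to the three markers of an edge. We
can therefore enumerate the edges of the two axes consecutively as
$\ga_i$ and $\ga_i'$, $i\in\Z$, so that
$$u\phi(\ga_i)=\phi(\ga_i')\qquad\text{for all }i.$$
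The elements $\ga_0^{-1}\ga_i$ and $\ga_0'^{-1}\ga_i'$ are subwords of
powers of $p$ and $q$, so they lie in $S_R$. They have the same image
under $\phi$, hence they are equal. Thus $\wh u=\ga_0'\ga_0^{-1}$
satisfies $\phi(\wh u)=u$ and maps the axis of $p$ onto the axis of $q$.
Finally, $\wh up\wh u^{-1}\ga_0'$ and $q\ga_0'$ are edges of the latter
axis with the same image under $\phi$. By injectivity on $S_R$ they
coincide, and $\wh up\wh u^{-1}=q$.
\end{proof}

\begin{cor}\label{cor:free}
The group $G$ contains a thin malnormal free subgroup of rank two.
\end{cor}

\begin{proof}
Let $Q\sub G$ be a thin malnormal subgroup. Then $\wh Q=Q*\gen t$ is tame.
We check that it is malnormal in $\wh G$. The edges $\ga\in\wh Q$ form a
subtree $\cT_Q\sub\cT$, and for $\al\notin\wh Q$ the subtrees $\cT_Q$ and
$\al\cT_Q$ have no common edge. A nontrivial element of
$\wh Q\cap\al\wh Q\al^{-1}$ preserves both subtrees. It cannot fix a
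bridge between them, so it fixes a common vertex. Up to conjugation it
then lies in $Q\cap xQx^{-1}$ with $x\in G\sm Q$, which is impossible.

By Proposition~\ref{pro:substitution} with $S=\wh Q$, the group
$\phi(\wh Q)$ is isomorphic to $Q*\Z$, thin and malnormal. We apply this
twice, starting with $Q=1$.
\end{proof}

\section{Admissible graphs}
\label{sect:admissible}

Theorem~\ref{thm:main} follows from Corollary~\ref{cor:free} and the next
result, because $W$ is generated by two elements.

\begin{thm}\label{thm:general}
Let $N\sub G$ be a thin malnormal subgroup, and let $N\to W$ be an
epimorphism with kernel $T$. Then $G$ acts faithfully and strongly
transitively on a thick generalized $n$-gon which is not Moufang, so that
$N$ is the stabilizer of an apartment, and the stabilizer $B$ of an edge
of this apartment satisfies $B\cap N=T$ and $B=U\rtimes T$. If $N$ is
free, then so is $B$.
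\end{thm}

The proof is given in this section and the next one.

\subsection{Definition}

We let $N$ act on $\Si$ through $W$. Consider a $G$-graph $\De$ which
contains $\Si$ as an $N$-invariant subgraph with this action, and in which
all degrees are at least $2$. We call $\De$ {\em admissible} if it has the
following properties.

\smallskip\noindent
(C) Cofiniteness: there are finitely many orbits of vertices and edges,
and every vertex stabilizer is thin.

\smallskip\noindent
(G) Girth: there is no cycle of length less than $2n$.

\smallskip\noindent
(F) Fixed points: if $g\ne1$, then any two vertices fixed by $g$ are at
distance at most $n$, and every apartment fixed pointwise by $g$ is a
translate of $\Si$.

\smallskip\noindent
(A) Apartment: the stabilizer of $\Si$ is $N$.

\smallskip\noindent
(R) Retraction: a homomorphism $\pi:G_c\to T$ is given which is the
identity on $T$.

\smallskip
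A {\em morphism} $\De\to\De'$ of admissible graphs is an equivariant
immersion, equal to the identity on $\Si$, such that $\pi'$ extends $\pi$.
A morphism need not be injective, and the stabilizer $G_c$ of $c$ may grow
under it.

\subsection{Joining two vertices}

We call two vertices {\em compatible} if they have the same type when $n$
is odd, and different types when $n$ is even. The distance between
compatible vertices is either at most $n-1$ or at least $n+1$.

\begin{pro}\label{pro:join}
Let $x$, $y$ be compatible vertices of an admissible graph $\De$. Then
there is a morphism $\De\to\De'$ such that the images of $x$, $y$ are at
distance at most $n-1$.
\end{pro}

\begin{proof}
We may assume that $\dist(x,y)\ge n+1$. If $g$ preserves $\{x,y\}$, then
$g^2=1$ by (F), and hence $g=1$. For every $g\in G$ we join $gx$ to $gy$
by a new path of length $n-1$. Different new paths have different pairs of
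ends.

A cycle containing exactly one new path has length at least
$(n-1)+(n+1)$. A cycle containing exactly two new paths has a positive
even number of old edges, so its length is at least $2(n-1)+2$. A cycle
with more new paths has length at least $3(n-1)\ge2n$. This gives (G).
The new vertices and edges form finitely many free orbits. Thus the other
properties are inherited from $\De$.
\end{proof}

\subsection{A tree of copies}
\label{subsect:tree}

Let $\De$ be admissible, and let $\Si'\sub\De$ be an apartment which is
not a translate of $\Si$. Its stabilizer is trivial by (F), because $G$ is
torsion-free. We choose an isomorphism $\iota:\Si\to\Si'$.

The induced $\wh G$-graph $\wh G\times_G\De$ is a disjoint union of copies
$\ga\De$ of $\De$, one for each vertex $\ga G$ of $\cT$. We identify
$\ga tx$ with $\ga\iota(x)$ for all $\ga\in\wh G$ and all vertices and
edges $x$ of $\Si$. The result is a $\wh G$-graph $\wh\De$. We say that
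the edge $\ga$ of $\cT$ {\em carries} the apartment $\ga\Si'=\ga t\Si$.

Since $\cT$ is a tree, each copy of $\De$ embeds in $\wh\De$. Adjacent
copies meet exactly in the apartment carried by the edge between them. The
copies which contain a given vertex or edge $x$ form a subtree
$\cT_x\sub\cT$.

\begin{lem}\label{lem:tree}
The action of $\wh G$ on $\wh\De$ has properties (G), (F) and (A), and its
vertex stabilizers are tame.
\end{lem}

\begin{proof}
(G) Consider a cycle which does not lie in a single copy, and a minimal
subtree $\cT_0\sub\cT$ whose copies cover it. Take a leaf of $\cT_0$, and
let $\Si_0$ be the apartment carried by the edge of $\cT_0$ at this leaf.
By minimality, the cycle has an edge in the leaf copy which is not in
$\Si_0$. This edge lies on an arc of the cycle which is contained in the
leaf copy and meets $\Si_0$ only in its two distinct ends. The ends are at
distance at most $n$ in $\Si_0$, so the arc has length at least $n$. A
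second leaf gives a second such arc, which has no edge in common with the
first. Hence the cycle has length at least $2n$.

(F) Let $\ga\ne1$ fix a vertex or edge $x$. Then $\ga$ preserves $\cT_x$.
If $\ga$ fixes a vertex of $\cT$, then this vertex is unique and belongs
to every invariant subtree. Thus the fixed set of $\ga$ lies in the one
copy of $\De$ preserved by $\ga$, and we apply (F) for $\De$. Otherwise
$\cT_x$ contains the axis of $\ga$. Then the fixed set lies in the
apartment carried by any edge of the axis, which is a translate of $\Si$.

(A) The copies containing $\Si$ form a subtree, all of whose edges carry
$\Si$. The edges at the vertex $G$ are $r$ and $rt^{-1}$, $r\in G$, and
they carry $r\Si'$ and $r\Si$ respectively. So exactly the edges $rt^{-1}$
with $r\in N$ carry $\Si$. In the copy at the other end of such an edge,
$\Si$ plays the role of $\Si'$. Since $\Si'$ has trivial stabilizer in $G$
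and is not a $G$-translate of $\Si$, no further edge at that end carries
it. The subtree is therefore an infinite star with center $G$. The
stabilizer of $\Si$ fixes the center, and so it equals $N$.

Finally, let $\ga=r_0t^{\ep_1}\cdots t^{\ep_l}r_l$ fix a vertex
$x\in\De$. The geodesic from $G$ to $\ga G$ lies in $\cT_x$. Hence
$\al^{-1}x\in\Si\cup\Si'$ for every prefix $\al$ of the normal form which
ends just before or just after a letter $t^{\pm1}$. It follows that each
$r_i$ maps some vertex of $\Si\cup\Si'\cup\{x\}$ to a vertex of the same
set. The elements of $G$ with this property form a finite union of cosets
of vertex stabilizers, which is thin. Thus $\wh G_x$ is tame. Every vertex
stabilizer is conjugate to one of these groups, and hence is tame too.
\end{proof}

The next lemma is the source of the splitting.

\begin{lem}\label{lem:retraction}
The homomorphism $\pi:G_c\to T$ extends to a homomorphism
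$\wh\pi:\wh G_c\to T$.
\end{lem}

\begin{proof}
We attach a set of {\em frames} to each edge of $\De$, so that $G$ acts on
the frames compatibly with its action on edges, and $T$ acts from the
right, commuting with $G$ and simply transitively on the frames of each
edge. Over the orbit of $c$ we take $G\times_{G_c}T$, where $G_c$ acts on
$T$ by left multiplication through $\pi$. Over any other orbit $E$ we take
$E\times T$, with $G$ acting on the first factor only. The frame
$\xi=[1,1]$ of $c$ satisfies $g\xi=\xi\pi(g)$ for $g\in G_c$.

For each edge $e$ of $\Si$, choose a $T$-equivariant bijection from the
frames of $e$ to the frames of $\iota(e)$. We induce the frames up to
$\wh G$, and glue them by these bijections in the same way as we glued the
edges. The frames of an edge $e$ of $\wh\De$ then arise from copies of
$T$, indexed by the vertices of $\cT_e$, by $T$-equivariant
identifications along the edges of $\cT_e$. Since $\cT_e$ is a tree, $T$
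still acts simply transitively on them. Hence $\ga\xi=\xi\wh\pi(\ga)$
defines the required homomorphism.
\end{proof}

\subsection{Identifying two apartments}

\begin{pro}\label{pro:identify}
Let $\Si'$ be an apartment of an admissible graph $\De$. Then there is a
morphism $\De\to\De'$ which maps $\Si'$ to a translate of $\Si$.
\end{pro}

\begin{proof}
We may assume that $\Si'$ is not a translate of $\Si$, and we form
$\wh\De$ as in sect.~\ref{subsect:tree}. Let $V$ be a finite set of
vertices of $\De$ which meets every $G$-orbit. Then $V$ meets every
$\wh G$-orbit in $\wh\De$. Put
$$S(j)=\{\ga\in\wh G:\ \dist(x,\ga y)\le j\ \text{for some}\ x,y\in V\}.$$
There are finitely many orbits of edges, so $S(1)$ is a finite union of
double cosets $\wh G_x\ga\wh G_y$. It is tame by Lemma~\ref{lem:tree}.
Hence $S=S(2n)\sub S(1)^{2n}$ is tame. Note that $S$ contains $\wh G_x$
for all $x\in V$.

Let $\phi$ be given for $S$ by Proposition~\ref{pro:substitution}, and let
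$K=\ker\phi$. Then $K\cap S=\{1\}$. Since $K$ is normal, each nontrivial
element of $K$ moves each vertex of $\wh\De$ by more than $2n$. We put
$\De'=K\backslash\wh\De$, with the action of $G=\wh G/K$. The projection
$\wh\De\to\De'$, $x\mapsto\bar x$, is a covering. It is injective on
apartments, and closed paths of length at most $2n$ lift to closed paths.
The homomorphism $\phi$ maps the stabilizer of any vertex or edge $x$
isomorphically onto the stabilizer of $\bar x$.

This gives (G), and together with Proposition~\ref{pro:substitution}(ii)
it gives (C). The lifts of an apartment of $\De'$ form a single $K$-orbit.
So an element of $G$ which preserves the apartment, or fixes it pointwise,
has a lift which does the same to a lifted apartment. Thus (A) and the
second half of (F) follow from Lemma~\ref{lem:tree}.

For the first half of (F), let $g\ne1$ fix $g_1\bar x$ and $g_2\bar y$,
where $x,y\in V$. Then $g_1^{-1}gg_1=\phi(p)$ and $g_2^{-1}gg_2=\phi(q)$
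for nontrivial $p\in\wh G_x$, $q\in\wh G_y$. We apply
Proposition~\ref{pro:substitution}(iii) to $u=g_2^{-1}g_1$, and obtain a
lift $\wh u$ of $u$ such that $q$ fixes both $\wh ux$ and $y$. By
Lemma~\ref{lem:tree},
$$\dist(g_1\bar x,g_2\bar y)=\dist(u\bar x,\bar y)
\le\dist(\wh ux,y)\le n.$$

We define $\pi'=\wh\pi\circ(\phi|\wh G_c)^{-1}$, with $\wh\pi$ from
Lemma~\ref{lem:retraction}. Since $\phi$ is the identity on $G$, the
homomorphism $\pi'$ extends $\pi$, and the immersion
$\De\to\wh\De\to\De'$ is $G$-equivariant. It maps $\Si'$ to $\phi(t)\Si$.
\end{proof}

\section{The limit polygon}
\label{sect:limit}

\subsection{Construction}

We start with
$$\De_0=(G\times_N\Si)\sqcup(G\times\Ga),$$
where $\Ga$ is the graph from Lemma~\ref{lem:obstruction}, and $G$
permutes its copies freely. Since $N$ is malnormal, a nontrivial element
of $G$ preserves at most one copy of $\Si$. This gives (F). Property (C)
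holds because $N$ is thin. Properties (G) and (A) are clear, and $G_c=T$.
Thus $\De_0$ is admissible, with $\pi_0$ the identity.

An admissible graph has only countably many pairs of vertices and
countably many apartments. By Propositions~\ref{pro:join} and
\ref{pro:identify} and a diagonal enumeration, there is a sequence of
morphisms
$$\De_0\to\De_1\to\De_2\to\cdots$$
with the following two properties. Any two compatible vertices of any
$\De_i$ are at distance at most $n-1$ in some later $\De_j$. Any apartment
of any $\De_i$ becomes a translate of $\Si$ in some later $\De_j$.

Let $\De_\infty$ be the direct limit of these $G$-graphs. The maps
$\De_i\to\De_\infty$ are immersions. Every finite subgraph of $\De_\infty$
lifts to some $\De_i$. Every equality $gx=y$ which holds in $\De_\infty$
holds for given lifts of $x$, $y$ at some finite stage.

\begin{pro}\label{pro:limit}
The graph $\De_\infty$ is a thick generalized $n$-gon which is not
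Moufang. The action of $G$ is faithful and strongly transitive, and the
stabilizer of $\Si$ is $N$.
\end{pro}

\begin{proof}
Properties (G) and (A) pass to the limit. By construction, every apartment
is a translate of $\Si$, and compatible vertices are at distance at most
$n-1$. If $x$, $y$ are not compatible, then $x$ is compatible with a
neighbor of $y$. Thus the diameter is at most $n$. Since $\De_\infty$
contains $\Si$, it has diameter $n$ and girth $2n$. The group $N$ is
transitive on the edges of $\Si$, so the action is strongly transitive.

All degrees are at least $2$, so every edge lies on a path of length $n+1$
without backtracking. Its ends are compatible, and a shortest path between
them completes it to an apartment. Hence $G$ is transitive on the edges,
and on the vertices of each type. The adjacent vertices $x_1$, $z_0$ of
$\Ga$ have degree at least $3$, and $\Ga$ immerses in $\De_\infty$.
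Therefore $\De_\infty$ is thick, and by Lemma~\ref{lem:obstruction} it is
not Moufang.

The kernel of the action is a normal subgroup of $G$ contained in $N$. It
is trivial, because $N$ is malnormal, and $N\ne G$ since $N$ is thin.
\end{proof}

\subsection{The splitting}

Let $B_i$ be the stabilizer of $c$ in $\De_i$. The stabilizer of $c$ in
$\De_\infty$ is $B=\bigcup_iB_i$. We have $B\cap N=T$, since $W$ acts
freely on the edges of $\Si$. The retractions $\pi_i:B_i\to T$ extend one
another, so they define a retraction $\pi:B\to T$. With $U=\ker\pi$ we
obtain
$$B=U\rtimes T.$$

\begin{lem}
If $N$ is free, then $B$ is free.
\end{lem}

\begin{proof}
We show by induction that all edge stabilizers of $\De_i$ are free, and
that $B_i$ is a free factor of $B_{i+1}$. In $\De_0$ the edge stabilizers
are trivial or conjugate to $T$. The operation of
Proposition~\ref{pro:join} only adds edges with trivial stabilizers.

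In Proposition~\ref{pro:identify}, $\phi$ identifies the edge stabilizers
of $\De'$ with the stabilizers $\wh G_e$ of edges $e$ of $\wh\De$. The
group $\wh G_e$ acts on the tree $\cT_e$ with trivial edge stabilizers.
Its vertex stabilizers are conjugate in $\wh G$ to edge stabilizers of
$\De$. By Bass--Serre theory \cite{Se}, $\wh G_e$ is a free product of
such groups and a free group. For $e=c$, one of the factors can be taken
to be $G_c$. This proves the claim.

Extending a basis of each $B_i$ to a basis of $B_{i+1}$, we obtain a basis
of $B$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:general}, and with it the
proof of Theorem~\ref{thm:main}.

\begin{exa}\label{exa:abelian}
The group $T$ can be made abelian. Let $F$ be free of rank two, let $F_0$
be the kernel of an epimorphism $F\to W$, and put $N=F/[F_0,F_0]$. This
group is torsion-free \cite{Hi}, and $T=F_0/[F_0,F_0]\cong\Z^{2n+1}$. Let
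$G=N*\gen f$, and let $X$ be the Bass--Serre tree with vertex set $G/N$
and edge set $G$. Then $f$ is a loxodromic WPD element, $H=\gen f$, and
$N$ is malnormal.

In sect.~\ref{subsect:projections} we use the orbit map at the vertex $o$
fixed by $N$, and choose $a\in N\sm\{1\}$. Distinct cosets of $H$ give
lines in $X$ without a common edge. For $r\in N$, the lines of $rH$ and
$raH$ pass through $o$. Hence $P_Z(r)$ is the single point of $Z$ nearest
to $o$, and $N$ is thin. By Theorem~\ref{thm:general}, the finitely
presented group $G$ has a split BN-pair with abelian $T$ whose generalized
$n$-gon is not Moufang.
\end{exa}

\end{document}
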